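\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\PM}{{\mathcal P}{\mathcal M}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Extending partial (pseudo)metrics by nearest points]
{On extending partial (pseudo)metrics by random nearest points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Tymchatyn--Zarichnyi theorem on simultaneous
linear extension of (pseudo)metrics from the closed subsets of a compact
metrizable space. Two points are sent to their nearest points in the domain
with respect to a random metric, and the given distance between the images is
averaged. This operator is continuous, linear and regular, and it preserves
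metrics. No selection theorem is used.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Bessaga \cite{be} asked whether the continuous (pseudo)metrics on a closed
subset $A$ of a compact metrizable space $X$ can be extended over $X$ by a
continuous linear operator. Banakh \cite{b} and Pikhurko \cite{p} showed that
they can, and Zarichnyi \cite{z} found a short proof; see also \cite{bb}. In
these results $A$ is fixed. For real functions, K\"unzi and Shapiro \cite{ks}
obtained linear extensions that depend continuously on $A$ as well.

Tymchatyn and Zarichnyi \cite{tz} proved the corresponding theorem for
(pseudo)metrics. They apply Fryszkowski's selection theorem \cite{f} to a
multivalued map with decomposable values in a space of Bochner integrable
functions, and then integrate the pseudometric along the selection. To preserve
metrics, they apply the selection theorem again to a family of modified maps,
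pass to a countable subcover, and sum a series of operators. Later work
\cite{kstz, bstz} treats functions and metrics with noncompact domains; to our
knowledge, it relies on the existence of suitable Milyutin maps \cite{at}. The
operators of \cite{bbst} also allow variable domains, but are only asserted to
be positively homogeneous.

We keep the integral formula of \cite{z, tz}, which goes back to Hartman and
Mycielski \cite{hm}, and replace the selection by the nearest point map of a
random metric on $X$. A nearest point is almost surely unique, and a unique
nearest point is stable under perturbations of the point and of the set. Both
ideas are known. Our proof of uniqueness adapts that of the isolation lemma of
Mulmuley, Vazirani and Vazirani \cite{mvv}, and the stability is a case of
Berge's maximum theorem \cite{berge}. Averaging over random retractions onto a
fixed subset is also familiar from the $0$-extension and Lipschitz extension
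problems \cite{ckr, ln}. What seems to be new is that one random metric serves
all domains at once and yields the preservation of metrics with no further
construction.

The result is the full main theorem of \cite{tz} (Theorems 4.6 and 5.1 of the
arXiv version): \emph{there is a continuous regular linear operator that extends
all continuous pseudometrics from nonempty closed subsets of $X$ over $X$, and
takes metrics defined on at least two points to metrics.} Beyond elementary
facts on compact metric spaces, the proof uses only Fubini's theorem for a
product of intervals and the bounded convergence theorem.

\section{Preliminaries}\label{s:prelim}

We use the notation of \cite{tz}. Throughout, $X$ is a compact metrizable space
with at least two points. For a metrizable space $Y$, the space $\exp Y$ of its
nonempty compact subsets carries the Vietoris topology, which is the topology of
the Hausdorff metric. If $K_j\to K$ in $\exp Y$, then every point of $K$ is the
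limit of some sequence $z_j\in K_j$, and every cluster point of any sequence
$z_j\in K_j$ lies in $K$.

For $A\in\exp X$, let $\PM(A)$ consist of the continuous pseudometrics on $A$,
and $\M(A)$ of the metrics among them. For $\varrho\in\PM(A)$ put
$\dom\varrho=A$ and $\|\varrho\|=\max\varrho$. The union $\PM$ of all the sets
$\PM(A)$ is topologized by regarding the graph of each $\varrho$ as a point of
$\exp(X\times X\times\R)$. In particular, uniform convergence in $\PM(X)$ implies
convergence in this topology.

Suppose that $\varrho_j\to\varrho$ in $\PM$. Projecting the graphs, we see that
$\dom\varrho_j\to\dom\varrho$ and $\sup_j\|\varrho_j\|<\infty$. Moreover,
\begin{equation}\label{e:graph}
\varrho_j(a_j,b_j)\to\varrho(a,b)\quad\text{if }
a_j,b_j\in\dom\varrho_j,\ a_j\to a,\ b_j\to b.
\end{equation}
Indeed, if $r$ is a cluster point of the bounded sequence $\varrho_j(a_j,b_j)$,
then $(a,b,r)$ lies in the graph of $\varrho$.

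An \emph{extension operator} is a map $u\colon\PM\to\PM(X)$ such that
$u(\varrho)$ always agrees with $\varrho$ on $\dom\varrho\times\dom\varrho$. It
is \emph{regular} if it preserves $\|\cdot\|$, and \emph{linear} if on each
$\PM(A)$ it preserves sums and multiplication by nonnegative numbers.

\section{Nearest points for a random metric}\label{s:near}

Fix continuous functions $\varphi_1,\varphi_2,\dots\colon X\to[0,1]$ with the
following property:
\begin{itemize}
\item[(S)] for any disjoint finite sets $E,F\subset X$, some $\varphi_n$ equals
$0$ on $E$ and $1$ on $F$.
\end{itemize}
To obtain them, take a dense sequence in $C(X)$ and truncate its members to
$[0,1]$. This works because the continuous functions that are negative on $E$
and greater than $1$ on $F$ form a nonempty open subset of $C(X)$.

Give $T=\prod_{n\ge1}(0,2^{-n}]$ the product topology, and let $\mu$ be the
completed product of the uniform probability measures on the factors. Every
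nonempty open subset of $T$ has positive measure. For $t\in T$ put
$$d_t(x,y)=\sum_{n=1}^\infty t_n|\varphi_n(x)-\varphi_n(y)|.$$
By (S), each $d_t$ is a metric on $X$. The series converges uniformly, so
$d_t(x,y)$ is continuous in $(t,x,y)$. We write
$d_t(x,A)=\min_{a\in A}d_t(x,a)$ for $A\in\exp X$. This is continuous in $t$,
since $|d_t-d_s|\le\sum_n|t_n-s_n|$.

\begin{lemma}\label{l:unique}
Let $A\in\exp X$ and $x\in X$. For almost every $t\in T$, exactly one point of
$A$ is $d_t$-nearest to $x$.
\end{lemma}

\begin{proof}
Consider those $n$ for which $\varphi_n(x)=0$ and both of the sets
$A_n^i=A\cap\varphi_n^{-1}(i)$, $i=0,1$, are nonempty. For each of them put
$$g_n(t)=d_t(x,A_n^1)-d_t(x,A_n^0).$$
The $n$th term of the series for $d_t(x,a)$ equals $t_n$ for all $a\in A_n^1$
and $0$ for all $a\in A_n^0$. Hence $g_n(t)-t_n$ does not depend on $t_n$. Once
the other coordinates are fixed, $g_n$ therefore vanishes for at most one value
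of $t_n$. By Fubini's theorem, the closed set $g_n^{-1}(0)$ is null.

Now suppose that two distinct points $a,b\in A$ are $d_t$-nearest to $x$. We may
assume that $b\ne x$. By (S), there is $n$ with $\varphi_n(x)=\varphi_n(a)=0$
and $\varphi_n(b)=1$. Then $g_n$ is defined, and both distances in its
definition equal $d_t(x,A)$. So $t$ lies in one of the countably many null sets
$g_n^{-1}(0)$.
\end{proof}

Let $p_t(A,x)$ be a point of $A$ that is $d_t$-nearest to $x$, ties being broken
arbitrarily. Since $d_t$ is a metric, $p_t(A,x)=x$ for $x\in A$.

\begin{lemma}\label{l:stable}
The map $p\colon T\times\exp X\times X\to X$ is continuous at every $(t,A,x)$
for which the nearest point is unique.
\end{lemma}

\begin{proof}
Let $(t^j,A_j,x_j)\to(t,A,x)$, and let $q$ be a cluster point of the sequence
$q_j=p_{t^j}(A_j,x_j)$. Then $q\in A$. Given $a\in A$, choose $a_j\in A_j$ with
$a_j\to a$. Passing to the limit along a subsequence in
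$$d_{t^j}(x_j,q_j)\le d_{t^j}(x_j,a_j)$$
gives $d_t(x,q)\le d_t(x,a)$. By uniqueness, $q=p_t(A,x)$. As $X$ is compact, it
follows that $q_j\to p_t(A,x)$.
\end{proof}

\section{Construction}\label{s:const}

For $\varrho\in\PM$ with $\dom\varrho=A$, and for $x,y\in X$, define
\begin{equation}\label{e:u}
u(\varrho)(x,y)=\int_T\varrho\bigl(p_t(A,x),p_t(A,y)\bigr)\,d\mu(t).
\end{equation}
The integrand is bounded, and by Lemmas \ref{l:unique} and \ref{l:stable} it is
continuous at almost every $t$. Hence it is measurable and the integral exists.

\begin{prop}\label{p:cont}
The function $(\varrho,x,y)\mapsto u(\varrho)(x,y)$ is continuous on
$\PM\times X\times X$.
\end{prop}

\begin{proof}
Let $(\varrho_j,x_j,y_j)\to(\varrho,x,y)$, so that the domains $A_j$ of
$\varrho_j$ converge to the domain $A$ of $\varrho$. By Lemma \ref{l:unique},
for almost every $t$ each of $x,y$ has a unique $d_t$-nearest point in $A$. For
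these $t$, Lemma \ref{l:stable} and \eqref{e:graph} give
$$\varrho_j\bigl(p_t(A_j,x_j),p_t(A_j,y_j)\bigr)\to
\varrho\bigl(p_t(A,x),p_t(A,y)\bigr).$$
Since $\sup_j\|\varrho_j\|<\infty$, the integrals converge by the bounded
convergence theorem.
\end{proof}

\begin{thm}[Tymchatyn--Zarichnyi]\label{t:main}
There is a continuous regular linear extension operator $\PM\to\PM(X)$, namely
the map $u$ given by \eqref{e:u}.
\end{thm}

\begin{proof}
For each $t$, the integrand in \eqref{e:u} is a pseudometric in $(x,y)$. It
agrees with $\varrho$ on $A\times A$, is bounded by $\|\varrho\|$, and depends
linearly on $\varrho\in\PM(A)$. Integration against the probability measure
$\mu$ preserves all these properties. By Proposition \ref{p:cont}, the
pseudometric $u(\varrho)$ is continuous. Thus $u$ is a regular linear extension
operator.

Let $\varrho_j\to\varrho$. The function in Proposition \ref{p:cont} is uniformly
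continuous on the compact set
$\{\varrho,\varrho_1,\varrho_2,\dots\}\times X\times X$. Hence
$u(\varrho_j)\to u(\varrho)$ uniformly, and $u$ is continuous.
\end{proof}

\section{Preservation of metrics}\label{s:metrics}

As observed in \cite{tz}, one-point domains have to be excluded here, because a
linear operator sends the zero metric on a point to zero. For all other domains
the operator \eqref{e:u} needs no modification.

\begin{thm}\label{t:metrics}
If $A\in\exp X$, $|A|\ge2$ and $\varrho\in\M(A)$, then $u(\varrho)\in\M(X)$.
\end{thm}

\begin{proof}
Let $x,y\in X$ be distinct. Take two distinct points of $A$ and label them $a,b$
so that $a\ne y$ and $b\ne x$; if one labelling fails, the other works. By (S),
some $\varphi_n$ equals $0$ on $\{x,a\}$ and $1$ on $\{y,b\}$. The open set
$$G=\{t\in T\mid d_t(x,a)+d_t(y,b)<d_t(x,y)\}$$
then contains every $t$ with $2\sum_{k\ne n}t_k<t_n$. So it is nonempty, and
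$\mu(G)>0$.

For $t\in G$ we have $p_t(A,x)\ne p_t(A,y)$, because a common nearest point $q$
would give
$$d_t(x,y)\le d_t(x,q)+d_t(y,q)\le d_t(x,a)+d_t(y,b).$$
As $\varrho$ is a metric, the integrand in \eqref{e:u} is positive on $G$.
Therefore $u(\varrho)(x,y)>0$.
\end{proof}

\section{Remarks}

The null set in Lemma \ref{l:unique} depends on $(A,x)$, and for a fixed $t$ the
map $x\mapsto p_t(A,x)$ need not be continuous. It cannot be continuous unless
$A$ is a retract of $X$. This does no harm, since the convergence in Proposition
\ref{p:cont} requires uniqueness only at the two limit pairs $(A,x)$ and $(A,y)$.

A continuous function $h\colon A\to\R$ can be extended in the same way, by
$x\mapsto\int_T h(p_t(A,x))\,d\mu(t)$. This extension is linear and positive,
and it preserves constants. The argument of Section \ref{s:const}, with one
variable in place of two, shows that it depends continuously on the graph of
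$h$. Thus the same two lemmas also give the K\"unzi--Shapiro theorem \cite{ks}
for compact $X$.

\end{document}
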